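\documentclass[letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Ssf}{\mathsf{S}}
\newcommand{\msf}{\mathsf{m}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
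\newcommand{\ba}{\backslash}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[A short proof of singularity in infinite covolume]{A short proof of the singularity of stationary measures for infinite covolume discrete subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim and Zimmer proved that, in a semisimple Lie group with property (T), every random walk generating a Zariski dense discrete subgroup of infinite covolume has a singular stationary measure on the Furstenberg boundary. We give a short proof from the definition of property (T) and the qualitative Howe--Moore theorem. It needs no prior estimate on the rate of decay of matrix coefficients, no growth indicator function, and no information about sample paths. It also replaces Zariski density by the assumption that the projection to each simple factor is unbounded.
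\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gsf$ is a connected semisimple Lie group with finite center and no compact factors, $\Psf < \Gsf$ is a minimal parabolic subgroup, and $\Fc := \Gsf/\Psf$ is the Furstenberg boundary. We say that a probability measure $\msf$ on a countable subgroup $\Ga < \Gsf$ is \emph{generating} if its atoms generate $\Ga$ as a group. A probability measure $\nu$ on $\Fc$ is \emph{$\msf$-stationary} if
$$
\nu = \sum_{\ga \in \Ga} \msf(\ga)\, \ga_*\nu .
$$
When $\Ga$ is Zariski dense and $\msf$ is generating, exactly one such $\nu$ exists \cite{GR85,GM89}. Its regularity is the subject of the following conjecture (see \cite{KLP11}).

\begin{conjecture}[Singularity conjecture]\label{conj}
For a finitely supported generating measure on a Zariski dense discrete subgroup of $\Gsf$, the stationary measure and the Lebesgue measure on $\Fc$ are mutually singular.
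\end{conjecture}

Kim--Zimmer \cite[Theorem 1.2]{KZ25} proved this for subgroups of infinite covolume in groups with Kazhdan's property (T), and they did so for all generating measures, with no moment or symmetry assumption. The purpose of this note is to give a simpler proof of their theorem, in a slightly more general form. We call a set \emph{unbounded} if its closure is not compact.

\begin{theorem}\label{thm:main}
Suppose $\Gsf$ has property \emph{(T)} and $\Ga < \Gsf$ is a discrete subgroup with
$$
\Vol(\Ga \ba \Gsf) = +\infty .
$$
Suppose $\Ga$ is Zariski dense or, more generally, has unbounded image in $\Gsf/\Hsf$ for every closed connected normal subgroup $\Hsf \neq \Gsf$. Then for every generating probability measure $\msf$ on $\Ga$, every $\msf$-stationary measure on $\Fc$ is singular to the Lebesgue measure class.
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item For Zariski dense $\Ga$ and symmetric $\msf$, the theorem was found independently by Lee--Tiozzo--Van Limbeek \cite{LTV25}. They combine double ergodicity of the Poisson boundary with a properness criterion of Margulis \cite{Mar97}, which they apply through quantitative decay of matrix coefficients.
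\item Lattices carry random walks with absolutely continuous stationary measure \cite{Fur71}. So the covolume hypothesis is needed. The unboundedness hypothesis cannot be dropped either, as one sees from $\Ga_1 \times \{\id\} < \Gsf_1 \times \Gsf_2$ with $\Ga_1 < \Gsf_1$ a lattice.
\item Among groups without property (T), Conjecture~\ref{conj} was recently proved for $\mathsf{SL}(2,\mathbb{R})$ by B\'enard \cite{Ben26}, and independently by Kosenko--Tiozzo \cite{KT26} for measures generating $\Ga$ as a semigroup. Bogachev \cite{Bog26} extended the latter method to many real hyperbolic lattices.
\item The paper \cite{KZ25} also has results on general Patterson--Sullivan measures and on rank one groups without property (T). We do not treat those here.
\end{enumerate}
\end{remark}

The proof in \cite{KZ25} shows that the conical limit set is both conull for $\nu$ and null for Lebesgue measure. The first assertion rests on convergence of sample paths \cite{GR85,GM89} and on B\'enard's theorem that they track Weyl chambers \cite{Ben23}. The second rests on a gap theorem for the growth indicator function, extending those of Corlette \cite{Cor90} and Quint \cite{Qui03}. It uses results of Lee--Oh \cite{LO24}, a decomposition of $L^2(\Ga\ba\Gsf)$ into irreducible representations, and the estimates of \cite{Oh02} for higher rank factors and of \cite{Cow79,CHH88} for rank one factors. An induction first reduces to a quotient of $\Gsf$ where the gap theorem applies.

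We keep the idea of playing a gap against non-singularity, but use none of these ingredients. For the gap, we observe that on a space of functions the norms of the operators attached to thickened double cosets are submultiplicative, so that any uniform decay is automatically exponential (Section~\ref{sec:gap}). This treats all ranks at once. For the random walk, we use only the stationarity equation, through the criterion below.

\subsection{A criterion for singularity}
Let $\kappa$ be the Cartan projection and $\Psi$ the sum of the positive roots, counted with multiplicity. The next statement involves neither property (T) nor discreteness.

\begin{theorem}\label{thm:criterion}
Let $\msf$ be a generating probability measure on a countable unbounded subgroup $\Ga < \Gsf$. Suppose there is a non-zero continuous left $\Ga$-invariant function $\varphi : \Gsf \to [0,+\infty)$ with
$$
\int_{\Gsf} \varphi(g)\, e^{-\Psi(\kappa(g))}\, dg < +\infty .
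$$
Then every $\msf$-stationary measure on $\Fc$ is singular to the Lebesgue measure class.
\end{theorem}

For discrete $\Ga$, the hypothesis amounts to $\sum_{\ga \in \Ga} e^{-\Psi(\kappa(\ga))} < +\infty$, and if $\Ga$ is also Zariski dense the criterion is contained in \cite{KZ25}. Allowing non-discrete groups lets us project $\Ga$ to a quotient of $\Gsf$ without proving that its image is discrete or is not a lattice.

\section{Semisimple Lie groups}\label{sec:prelim}

Fix a Cartan involution of the Lie algebra $\fg$ of $\Gsf$, with maximal compact subgroup $\Ksf$, Cartan subspace $\fa$ and closed positive Weyl chamber $\fa^+$. Let $\fn$ be the sum of the positive root spaces, and take $\Psf$ to be its normalizer. Put $\Asf^+ := \exp \fa^+$. The Cartan projection $\kappa : \Gsf \to \fa^+$ is defined by $g \in \Ksf (\exp \kappa(g)) \Ksf$. Let $\abs{\cdot}$ be the norm on $\fa$ given by the Killing form. The set
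$$
B := \{ g \in \Gsf : \abs{\kappa(g)} \le 1 \}
$$
is a compact neighborhood of the identity with $B = B^{-1} = \Ksf B \Ksf$. We scale the Haar measure so that $\Vol(B) = 1$.

\subsection{Norms and volumes}
Let $d := \dim \fn$ and let $\Gsf$ act on $\bigwedge^d \fg$ through the adjoint representation. For the inner product given by the Cartan involution, $\Ksf$ acts by isometries and $\Asf^+$ by positive symmetric operators. The largest eigenvalue of $\exp u \in \Asf^+$ is $e^{\Psi(u)}$, and it is attained on a unit vector $v_0$ spanning $\bigwedge^d \fn$. Hence the operator norm on $\bigwedge^d \fg$ is a proper function on $\Gsf$, and
\begin{equation}\label{eqn:norm}
\norm{g} = e^{\Psi(\kappa(g))} \quad \text{for } g \in \Gsf, \qquad a v_0 = \norm{a} v_0 \quad \text{for } a \in \Asf^+ .
\end{equation}

In Cartan coordinates, the Haar measure has density proportional to
$$
\prod_{\alpha > 0} (\sinh \alpha(u))^{\dim \fg_\alpha} \le e^{\Psi(u)}
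$$
\cite[Chapter I, Theorem 5.8]{Hel84}. Also $\abs{\kappa(g_1 g g_2) - \kappa(g)} \le \abs{\kappa(g_1)} + \abs{\kappa(g_2)}$ \cite[Lemma 2.3]{Kas08}. So there is $C > 0$ with
\begin{equation}\label{eqn:volume}
\Vol(B^2 g B^2) \le C \norm{g} \quad \text{for all } g \in \Gsf .
\end{equation}

\subsection{The Lebesgue measure}
Let $\Leb$ be the $\Ksf$-invariant probability measure on $\Fc$. For $x = k\Psf$ with $k \in \Ksf$, the unit vector $v_x := k v_0$ is well defined up to sign. The classical formula for the Poisson kernel reads
\begin{equation}\label{eqn:poisson}
\frac{d g_* \Leb}{d \Leb}(x) = \frac{1}{\norm{g^{-1} v_x}} = \norm{g v_y} \quad \text{where } x = gy .
\end{equation}
Indeed, the Killing form identifies the cotangent space of $\Fc$ at $k\Psf$ with $\Ad(k)\fn$, in a $\Gsf$-equivariant way. Thus $x \mapsto \pm v_x$ is a $\Ksf$-invariant volume density on $\Fc$, and $g v_y = \pm \norm{g v_y} v_{gy}$.

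\subsection{Unitary representations}
A group has \emph{property (T)} if each of its unitary representations that weakly contains the trivial one has a non-zero fixed vector. This passes to quotients and to extensions by finite groups \cite[Chapter 1]{BHV08}, hence from $\Gsf$ to its simple factors. We will use the following classical theorem.

\begin{theorem}[{Howe--Moore \cite{HM79}}]\label{thm:HM}
Let $\Ssf$ be a connected non-compact simple Lie group with finite center. If a unitary representation of $\Ssf$ has no non-zero fixed vector, then each of its matrix coefficients tends to $0$ at infinity.
\end{theorem}

Given a unitary representation $(\pi,\Hc)$ of $\Gsf$ and $\eta \in L^1(\Gsf)$, let $\pi(\eta) := \int_{\Gsf} \eta(g) \pi(g)\, dg$, so that $\pi(\eta_1 * \eta_2) = \pi(\eta_1)\pi(\eta_2)$. We call $\pi$ \emph{positive} if $\Hc$ is a closed subspace of an $L^2$-space and
$$
\abs{f} \in \Hc \quad \text{and} \quad \abs{\pi(g) f} = \pi(g)\abs{f} \quad \text{for all } f \in \Hc, \ g \in \Gsf .
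$$
In that case $\abs{\ip{\pi(g) f, f'}} \le \ip{\pi(g)\abs{f}, \abs{f'}}$, and integrating gives
\begin{equation}\label{eqn:monotone}
\norm{\pi(\eta_1)} \le \norm{\pi(\eta_2)} \quad \text{whenever } 0 \le \eta_1 \le \eta_2 .
\end{equation}

\section{Gap theorem for positive representations}\label{sec:gap}

In this section $\Gsf$ has property (T), and $(\pi,\Hc)$ is a unitary representation in which no simple factor of $\Gsf$ fixes a non-zero vector.

\begin{proposition}\label{prop:gap}
If $\pi$ is positive, then for every non-negative $f \in \Hc$,
$$
\int_{\Gsf} \frac{\ip{\pi(g) f, f}}{\norm{g}}\, dg < +\infty .
$$
\end{proposition}

\begin{remark}
This proposition and the lemma below also follow from the known estimates \cite{Cow79,CHH88,Oh02}; the point is to prove them without those estimates. Integrable bounds for matrix coefficients were used by Margulis \cite{Mar97} for a related purpose. For hyperbolic groups, convolution powers of averages over large spheres are used to obtain a growth gap in \cite{CDS18}.
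\end{remark}

We first make Theorem~\ref{thm:HM} uniform, by combining compactness with Mautner's conjugation argument.

\begin{lemma}\label{lem:uniform}
Let $T := \pi(\one_B)$. Then $\norm{T \pi(g) T} \to 0$ as $g \to \infty$ in $\Gsf$.
\end{lemma}

\begin{proof}
The operator $T$ is a self-adjoint contraction, and $T\pi(k) = \pi(k)T = T$ for $k \in \Ksf$. Let $\Omega$ be the image under $T$ of the unit ball of $\Hc$. Then
\begin{equation}\label{eqn:equicontinuous}
\sup_{f \in \Omega} \norm{\pi(g) f - f} \le \norm{\one_{gB} - \one_B}_{L^1} \to 0 \quad \text{as } g \to \id .
\end{equation}
If the lemma fails, there are $c > 0$, $f_n, f_n' \in \Omega$ and $a_n \to \infty$ in $\Asf^+$ with
$$
\abs{\ip{\pi(a_n) f_n, f_n'}} \ge c .
$$
Along a subsequence, $\alpha(\log a_n) \to +\infty$ for some positive root $\alpha$. Fix $z \neq \id$ in $\exp \fg_\alpha$, and let $\Ssf$ be the simple factor containing $z$. Then $a_n^{-1} z a_n \to \id$, and $z^j \to \infty$ as $\abs{j} \to +\infty$.

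By Equation~\eqref{eqn:equicontinuous}, the functions $s \mapsto \ip{\pi(s) f_n', f_n'}$ on $\Ssf$ are equicontinuous, and they are bounded by $1$. Along a further subsequence they converge, uniformly on compact sets, to a continuous function $p$ of positive type. The cyclic representation of $\Ssf$ defined by $p$ is therefore weakly contained in $\pi|_{\Ssf}$ \cite[Lemma F.1.3]{BHV08}. It has no non-zero fixed vector, since otherwise property (T) would give one for $\pi|_{\Ssf}$. By Theorem~\ref{thm:HM},
$$
p(z^j) \to 0 \quad \text{as } \abs{j} \to +\infty .
$$

On the other hand, for each fixed $j$, Equation~\eqref{eqn:equicontinuous} gives, as $n \to +\infty$,
$$
\ip{\pi(a_n) f_n, \pi(z^j) f_n'} = \ip{\pi(a_n) \pi(a_n^{-1} z^{-j} a_n) f_n, f_n'} = \ip{\pi(a_n) f_n, f_n'} + o(1).
$$
Averaging over $1 \le j \le N$ and applying the Cauchy--Schwarz inequality, we get
$$
c^2 \le \lim_{n \to +\infty} \Big\| \frac{1}{N} \sum_{j=1}^N \pi(z^j) f_n' \Big\|^2 = \frac{1}{N^2} \sum_{i,j=1}^N p(z^{i-j}).
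$$
The right side tends to $0$ as $N \to +\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For compact sets $E_1, E_2 \subset \Gsf$ we have
\begin{equation}\label{eqn:convolution}
\one_{E_1 E_2} \le \one_{E_1 B} * \one_{B E_2}.
\end{equation}
Indeed, if $g = g_1 g_2$ with $g_i \in E_i$, then every $h \in g_1 B$ satisfies $h \in E_1 B$ and $h^{-1} g \in B E_2$, and $\Vol(g_1 B) = 1$. For $u \in \fa^+$, set
$$
E_u := B (\exp u) B \quad \text{and} \quad \theta(u) := e^{-\Psi(u)} \norm{\pi(\one_{E_u})} .
$$
Equation~\eqref{eqn:convolution} gives $\one_{E_{u+w}} \le \one_{E_u} * \one_{E_w}$. So by Equation~\eqref{eqn:monotone},
$$
\theta(u + w) \le \theta(u)\, \theta(w) \quad \text{for all } u, w \in \fa^+ .
$$
Applied twice with one of the sets equal to $\{\id\}$, Equation~\eqref{eqn:convolution} also gives $\one_{E_u} \le \one_B * \one_{B E_u B} * \one_B$. So by Equations~\eqref{eqn:monotone} and~\eqref{eqn:volume},
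$$
\theta(u) \le e^{-\Psi(u)} \int_{B E_u B} \norm{T \pi(g) T} dg \le C \sup_{g \in B E_u B} \norm{T \pi(g) T} .
$$
Thus $\theta \le C$, and by Lemma~\ref{lem:uniform} there is $r > 0$ such that $\theta(u) \le 1/2$ when $\abs{u} \ge r$. For each integer $j \ge 1$ it follows that
$$
\theta(u) \le \theta(u/j)^j \le 2^{-j} \quad \text{when } \abs{u} \ge jr .
$$
Hence there is $C' > 0$ with $\theta(u) \le C' 2^{-\abs{u}/r}$ on $\fa^+$.

Now let $W := \{ w \in \fa^+ : \abs{w} \le 1 \}$ and $c := \int_W e^{-\Psi(w)} dw > 0$. Every $g \in \Gsf$ belongs to $E_u$ for all $u \in \kappa(g) + W$, so
$$
\frac{c}{\norm{g}} \le \int_{\fa^+} e^{-\Psi(u)} \one_{E_u}(g)\, du .
$$
Multiplying by $\ip{\pi(g) f, f} \ge 0$ and integrating over $\Gsf$, we obtain
\begin{align*}
c \int_{\Gsf} \frac{\ip{\pi(g) f, f}}{\norm{g}}\, dg & \le \int_{\fa^+} e^{-\Psi(u)} \ip{\pi(\one_{E_u}) f, f} du \\
& \le C' \norm{f}^2 \int_{\fa^+} 2^{-\abs{u}/r}\, du < +\infty . \qedhere
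\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:gap} and Theorem~\ref{thm:criterion}. The latter is proved in the next section, using only Section~\ref{sec:prelim}.

Let $\Gsf$ act on $L^2(\Ga \ba \Gsf)$ by right translations. As in \cite[Section 3]{LTV25} (compare \cite[Proposition 4.1]{KZ25}), let $\Hsf$ be maximal among the closed connected normal subgroups that fix a non-zero vector. It may be trivial. It is not $\Gsf$, because $\Vol(\Ga \ba \Gsf) = +\infty$. So $\Gsf' := \Gsf/\Hsf$ is a non-trivial connected semisimple Lie group with finite center, no compact factors, and property (T).

The image $\Ga'$ of $\Ga$ in $\Gsf'$ is unbounded. In the Zariski dense case, this is because otherwise $\Ga$ would preserve an inner product on the Lie algebra of $\Gsf'$. Then $\Gsf$ would preserve it too, and $\Gsf'$ would be compact.

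The space $\Hc$ of $\Hsf$-fixed vectors carries a positive representation of $\Gsf'$. By maximality of $\Hsf$, no simple factor of $\Gsf'$ fixes a non-zero vector of $\Hc$. Take the absolute value of a non-zero vector of $\Hc$ and convolve it with a non-zero non-negative function in $C_c(\Gsf)$. This produces a non-zero continuous $f \ge 0$ in $\Hc$. Its lift to $\Gsf$ descends to a continuous left $\Ga'$-invariant function $\varphi$ on $\Gsf'$.

Write $\norm{g}$ for the norm of Section~\ref{sec:prelim} on $\Gsf'$. By Proposition~\ref{prop:gap} and Tonelli's theorem,
$$
\int_{\Ga \ba \Gsf} f(x) \int_{\Gsf'} \frac{f(xg)}{\norm{g}}\, dg\, dx < +\infty ,
$$
where $f(xg)$ makes sense because $f$ is $\Hsf$-invariant. So the inner integral is finite for some $x$. If $h \in \Gsf'$ is the image of a representative of this $x$, then
$$
\int_{\Gsf'} \frac{\varphi(g)}{\norm{g}}\, dg = \int_{\Gsf'} \frac{\varphi(hg)}{\norm{hg}}\, dg \le \norm{h^{-1}} \int_{\Gsf'} \frac{f(xg)}{\norm{g}}\, dg < +\infty .
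$$
Thus Theorem~\ref{thm:criterion} applies to $\Ga' < \Gsf'$ and the image $\msf'$ of $\msf$.

Let $\nu$ be an $\msf$-stationary measure on $\Fc$. The equivariant projection from $\Fc$ to the Furstenberg boundary $\Fc'$ of $\Gsf'$ sends $\Leb$ to the Lebesgue measure of $\Fc'$, and sends $\nu$ to an $\msf'$-stationary measure. By Theorem~\ref{thm:criterion}, the latter is carried by a Lebesgue null set. The preimage of this set is $\Leb$-null and carries $\nu$. \qed

\section{Proof of Theorem~\ref{thm:criterion}}

Suppose some $\msf$-stationary measure is not singular to $\Leb$. Since $\Ga$ is countable and preserves the class of $\Leb$, convolution by $\msf$ respects the Lebesgue decomposition. Normalizing the absolutely continuous part therefore gives an $\msf$-stationary probability measure $\nu \ll \Leb$. We will conclude that $\Ga$ is bounded.

For $g \in \Gsf$ and $x \in \Fc$, consider the normalized Poisson kernel
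$$
Q(g,x) := \frac{1}{\norm{g} \norm{g^{-1} v_x}} \in (0,1].
$$
By Equation~\eqref{eqn:poisson} and submultiplicativity of the norm,
\begin{equation}\label{eqn:Q}
\int_{\Fc} Q(g,x)\, d\Leb(x) = \frac{1}{\norm{g}} \quad \text{and} \quad Q(gh,x) \ge \frac{Q(g,x)}{\norm{h}\norm{h^{-1}}} .
\end{equation}
The function $Q(g,\cdot)$ stands in for the indicator function of a shadow. The next two lemmas correspond to the shadow lemma and the Borel--Cantelli argument of Sullivan \cite{Sul79}.

\begin{lemma}\label{lem:lower}
There is $\delta > 0$ such that $\int_{\Fc} Q(g,x)\, d g_*\nu(x) \ge \delta$ for all $g \in \Gsf$.
\end{lemma}

\begin{proof}
Write $g = k a \ell \in \Ksf \Asf^+ \Ksf$. Since $a$ is symmetric, Equations~\eqref{eqn:poisson} and~\eqref{eqn:norm} give
$$
Q(g, gy) = \frac{\norm{a \ell v_y}}{\norm{a}} \ge \frac{\abs{\ip{a \ell v_y, v_0}}}{\norm{a}} = \abs{\ip{\ell v_y, v_0}} \quad \text{for all } y \in \Fc .
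$$
The function $y \mapsto \ip{\ell v_y, v_0}^2$ is real analytic on the connected manifold $\Fc$ and equals $1$ at $\ell^{-1}\Psf$. So its zero set is null for $\Leb$, hence for $\nu$. Therefore the continuous function $\ell \mapsto \int_{\Fc} \abs{\ip{\ell v_y, v_0}} d\nu(y)$ is positive on the compact group $\Ksf$. Let $\delta$ be its minimum.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $Q_R(x) := \sup \{ Q(\ga, x) : \ga \in \Ga, \ \norm{\ga} > R \}$. Then $Q_R(x) \to 0$ as $R \to +\infty$, for $\Leb$-a.e. $x \in \Fc$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eqn:Q} and the hypothesis on $\varphi$,
$$
\int_{\Fc} \int_{\Gsf} \varphi(g) Q(g,x)\, dg\, d\Leb(x) = \int_{\Gsf} \frac{\varphi(g)}{\norm{g}}\, dg < +\infty .
$$
So $\varphi\, Q(\cdot, x) \in L^1(\Gsf)$ for $\Leb$-a.e. $x$. Fix such an $x$, and a compact set $D \subset \Gsf$ with $\int_D \varphi > 0$. For $\ga \in \Ga$, Equation~\eqref{eqn:Q} and the invariance of $\varphi$ give
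$$
Q(\ga, x) \int_D \frac{\varphi(h)}{\norm{h}\norm{h^{-1}}}\, dh \le \int_{\ga D} \varphi(g) Q(g,x)\, dg .
$$
As $\norm{\ga} \to +\infty$, the set $\ga D$ leaves every compact set, so the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $Q_R \le 1$ and $\nu \ll \Leb$, Lemma~\ref{lem:upper} and dominated convergence provide $R$ with $\int Q_R\, d\nu \le \delta/2$. Let $E$ be the compact set $\{ g \in \Gsf : \norm{g} \le R \}$. By stationarity and Lemma~\ref{lem:lower}, for every $n \ge 1$,
$$
\frac{\delta}{2} \ge \int_{\Fc} Q_R\, d\nu = \sum_{\ga \in \Ga} \msf^{*n}(\ga) \int_{\Fc} Q_R\, d\ga_*\nu \ge \delta \cdot \msf^{*n}(\Ga \smallsetminus E).
$$
Hence $\msf^{*n}(E) \ge 1/2$ for all $n \ge 1$.

It is classical that this forces $\Ga$ to be bounded, and we recall why. Let $\lambda$ be the left regular representation of $\Gsf$ on $L^2(\Gsf)$ and let $L := \sum_{\ga \in \Ga} \msf(\ga) \lambda(\ga)$. Then $\norm{L} \le 1$ and
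$$
\ip{L^n \one_B, \one_{EB}} \ge \msf^{*n}(E) \ge 1/2 .
$$
By the mean ergodic theorem for contractions of a Hilbert space, the averages $\frac{1}{N}\sum_{n=1}^N L^n \one_B$ converge to a vector $f$ with $Lf = f$. The last inequality shows that $f \neq 0$. Moreover,
$$
\sum_{\ga \in \Ga} \msf(\ga) \norm{\lambda(\ga) f - f}^2 = 2\norm{f}^2 - 2 \operatorname{Re} \ip{Lf, f} = 0 .
$$
So $f$ is fixed by the atoms of $\msf$, and hence by $\Ga$. But $\ip{\lambda(g) f, f} \to 0$ as $g \to \infty$, since compactly supported functions are dense in $L^2(\Gsf)$. Therefore $\Ga$ is bounded, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{CHH88}

\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe, and A. Valette. \emph{Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem[B\'en23]{Ben23} T. B\'enard. Some asymptotic properties of random walks on homogeneous spaces. \emph{J. Mod. Dyn.} 19, 2023.

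\bibitem[B\'en26]{Ben26} T. B\'enard. Proof of the singularity conjecture for discrete subgroups of $\mathrm{SL}_2(\mathbb{R})$. arXiv:2609.17506, 2026.

\bibitem[Bog26]{Bog26} N. Bogachev. Singularity of harmonic measures for hyperbolic lattices. arXiv:2609.40357, 2026.

\bibitem[Cor90]{Cor90} K. Corlette. Hausdorff dimensions of limit sets I. \emph{Invent. Math.} 102, 1990.

\bibitem[CDS18]{CDS18} R. Coulon, F. Dal'Bo, and A. Sambusetti. Growth gap in hyperbolic groups and amenability. \emph{Geom. Funct. Anal.} 28, 2018.

\bibitem[Cow79]{Cow79} M. Cowling. Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples. In \emph{Analyse harmonique sur les groupes de Lie II}, Lecture Notes in Math. 739. Springer, 1979.

\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup, and R. Howe. Almost $L^2$ matrix coefficients. \emph{J. Reine Angew. Math.} 387, 1988.

\bibitem[Fur71]{Fur71} H. Furstenberg. Random walks and discrete subgroups of Lie groups. In \emph{Advances in Probability and Related Topics}, Vol. 1. Dekker, 1971.

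\bibitem[GM89]{GM89} I. Gol'dshe{\u\i}d and G. Margulis. Lyapunov indices of a product of random matrices. \emph{Russian Math. Surveys} 44, 1989.

\bibitem[GR85]{GR85} Y. Guivarc'h and A. Raugi. Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.

\bibitem[Hel84]{Hel84} S. Helgason. \emph{Groups and geometric analysis}. Academic Press, 1984.

\bibitem[HM79]{HM79} R. Howe and C. Moore. Asymptotic properties of unitary representations. \emph{J. Funct. Anal.} 32, 1979.

\bibitem[KLP11]{KLP11} V. Kaimanovich and V. Le Prince. Matrix random products with singular harmonic measure. \emph{Geom. Dedicata} 150, 2011.

\bibitem[Kas08]{Kas08} F. Kassel. Proper actions on corank-one reductive homogeneous spaces. \emph{J. Lie Theory} 18, 2008.

\bibitem[KZ25]{KZ25} D. M. Kim and A. Zimmer. A note on the singularity conjecture for infinite covolume discrete subgroups. arXiv:2508.05756, 2025.

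\bibitem[KT26]{KT26} P. Kosenko and G. Tiozzo. Singularity of harmonic measure for finitely supported random walks. arXiv:2609.19115, 2026.

\bibitem[LTV25]{LTV25} H. Lee, G. Tiozzo, and W. Van Limbeek. Singularity of Furstenberg measure for infinite covolume discrete subgroups in higher rank. arXiv:2508.06329, 2025.

\bibitem[LO24]{LO24} M. Lee and H. Oh. Dichotomy and measures on limit sets of Anosov groups. \emph{Int. Math. Res. Not.}, 2024.

\bibitem[Mar97]{Mar97} G. Margulis. Existence of compact quotients of homogeneous spaces, measurably proper actions, and decay of matrix coefficients. \emph{Bull. Soc. Math. France} 125, 1997.

\bibitem[Oh02]{Oh02} H. Oh. Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants. \emph{Duke Math. J.} 113, 2002.

\bibitem[Qui03]{Qui03} J.-F. Quint. Propri\'et\'e de Kazhdan et sous-groupes discrets de covolume infini. \emph{Travaux math\'ematiques} XIV, 2003.

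\bibitem[Sul79]{Sul79} D. Sullivan. The density at infinity of a discrete group of hyperbolic motions. \emph{Publ. Math. IH\'ES} 50, 1979.

\end{thebibliography}

\end{document}
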